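\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\word}{\mathit{word}}
\newcommand{\ba}{\mathbf{a}}

\title{Tight Bounds for Synthesis from Probabilistic Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Control-flow synthesis asks for a finite composer that passes control among library components so that the resulting system meets a specification. For probabilistic components and deterministic parity specifications, Lustig, Nain and Vardi placed the problem in 2EXPTIME, and Chatterjee, Doyen and Vardi proved it EXPTIME-complete. We determine the exponent. For a specification with $n$ states and $k$ priorities, and components with $d$ exits, synthesis takes time $n^{O(n(k+d))}$ times a polynomial in the size of the library. A composer with $n^{O(nk)}$ states suffices, whatever the library. For $k\ge 3$ and $d\ge 2$ both exponents are optimal up to a constant factor, the first under the Exponential Time Hypothesis and the second unconditionally. We also show that the problem is NP-complete for a suitable fixed specification, and 3EXPTIME-complete for LTL specifications.
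\end{abstract}

\section{Introduction}

A designer who assembles a system from existing parts usually has a large library and a short list of requirements. The parts have many internal states, and some of them fail at random, while the requirements mention only a few events. An algorithm for this task should therefore be judged by how its cost depends on each of its two inputs separately.

Synthesis from libraries was introduced by Lustig and Vardi \cite{LV09}. In their control-flow model one component runs at a time. When it reaches an exit, a finite-state \emph{composer}, which sees only the exits taken, selects the next component. For deterministic components and LTL specifications the problem is 2EXPTIME-complete. Lustig, Nain and Vardi \cite{LNV14} allowed the components to be probabilistic, and required that a deterministic parity word automaton (DPW) accept the output with probability~$1$ in every environment. Their main theorem puts this problem in 2EXPTIME.

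The best previous result is due to Chatterjee, Doyen and Vardi \cite{CDV15}, who proved the problem EXPTIME-complete. They reduce it to a partial-observation stochastic game built from the library and the automaton, and apply the exponential algorithm of \cite{CDNV14}. The resulting bounds on the running time and on the size of the composer have the size of the library in the exponent.

In this paper we remove the size of the library from the exponent and find what has to remain there. Let the DPW have $n$ states and $k$ priorities, and let the library $\L$ have size $\|\L\|$ and $d$ exits per component. We solve the synthesis problem in time
\[
n^{O(n(k+d))}\cdot\|\L\|^{O(1)},
\]
and the composer we construct has $n^{O(nk)}$ states (Theorem~\ref{thm:upper}). For all large $n$ and all $3\le k\le n$, some instances with two exits need composers with $n^{\Omega(nk)}$ states (Theorem~\ref{thm:size}). Under the Exponential Time Hypothesis the exponent $n(k+d)$ is optimal as well (Theorem~\ref{thm:eth}). The dependence on $d$ is of particular interest. When the priorities are embedded in the components, \cite{LNV14} asked whether an exponential dependence on $d$ is avoidable, and \cite{CDV15} showed that it is. For DPW specifications we prove that the problem is NP-complete already for one fixed automaton (Theorem~\ref{thm:np}).

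Finally, we consider LTL specifications. Translating the formula into a DPW gives a triply exponential algorithm. We show that this is optimal: the problem is 3EXPTIME-complete (Theorem~\ref{thm:ltl}). Probabilistic components thus cost a full exponential more than deterministic ones.

The algorithm summarizes a component by one matrix of priorities for each exit. Summaries of this kind are familiar from pushdown games \cite{Wal01}. Two facts make them efficient here. A summary can be checked in polynomial time, by looping the exits of the component back to its entry. Moreover, a family of only $n^{O(n)}$ matrices, independent of the library, is enough. The part of the lower bounds that involves $k$ adapts known arguments for Streett and Rabin games \cite{DJW97,Hor05,CPPST24}. The part that involves $d$, and the bound for LTL, rely on randomness in the components.

\section{Background}

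We write $[m]=\{1,\dots,m\}$. Logarithms are to base $2$. A \emph{bottom component} of a directed graph is a strongly connected component that no edge leaves.

\subsection{Transducers and Libraries}

A \emph{probabilistic transducer} $M=\tuple{\Sigma_I,\Sigma_O,Q,q_0,\delta,F,L}$ has finite input and output alphabets, a finite set $Q$ of states, a start state $q_0$, a set $F\subseteq Q$ of exit states, and an output function $L:Q\to\Sigma_O$. For $q\notin F$ and $\sigma\in\Sigma_I$, the next state is drawn from the distribution $\delta(q,\sigma)$. A \emph{strategy} of the environment chooses each input, possibly at random, as a function of the states visited so far.

A \emph{library} $\L$ is a finite nonempty set of such transducers, called \emph{components}, over common alphabets. The exit states of each component are $q_e$, $e\in D$, for a common set $D$ of \emph{exits}. We call $d=|D|$ the \emph{width} of $\L$. We write $\|\L\|$ for the length of the description of $\L$, alphabets included.

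A DPW $A=\tuple{\Sigma_O,Q_A,s_0,\delta_A,\alpha}$ has a priority function $\alpha:Q_A\to[k]$. It accepts a word if the highest priority that its run visits infinitely often is even. Throughout, $n=|Q_A|$. After renumbering priorities and adding a dummy state if necessary, we have $n\ge2$ and $k\le n$.

\subsection{End Components}

Only the supports of distributions matter for our questions, so we describe Markov decision processes combinatorially. A \emph{system} consists of finitely many vertices and \emph{moves}. A move $(v,p,S)$ has a source $v$, a priority $p\in\N=\{0,1,\dots\}$, and a nonempty set $S$ of targets. It contributes an edge from $v$ to each target. At a vertex the environment picks a move, and each target then follows with some fixed positive probability.

An \emph{end component} is a nonempty set $E$ of moves whose edges form a strongly connected graph on the sources and targets of $E$. Its priority is the highest priority of its moves. It is \emph{bad} if this priority is odd.

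\begin{fact}[\cite{CY95,dA97}]\label{fact:ec}
Suppose that every vertex has a move. Starting from $v$, the environment can make the highest priority seen infinitely often odd with positive probability iff a bad end component is reachable from $v$. This can be tested in polynomial time.
\end{fact}

\subsection{Automata and Games}

\begin{fact}[\cite{Pit07}]\label{fact:det}
A nondeterministic B\"uchi word automaton with $m$ states has an equivalent DPW with at most $2m^m m!$ states and $O(m)$ priorities. It can be constructed in time polynomial in this bound and the size of the alphabet.
\end{fact}

\begin{fact}[\cite{CJKLS22,JL17}]\label{fact:parity}
A parity game with $V$ vertices and $m$ priorities can be solved, and positional winning strategies found, in time $(2^mV)^{O(1)}$.
\end{fact}

The cited papers give a polynomial bound when $m\le\log V$. The form above follows by adding dummy vertices.

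\begin{fact}[\cite{BL69,EJ99}]\label{fact:streett}
In a finite game, let one player have a Streett objective, that is, a conjunction of conditions of the form ``if $R_i$ is visited infinitely often, then so is $G_i$''. Then either this player has a finite-memory winning strategy, or the opponent has a positional winning strategy.
\end{fact}

We use the \emph{Exponential Time Hypothesis} (ETH) in the form given by the sparsification lemma \cite{IPZ01}: for some $\eta>0$, satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time $O(2^{\eta N})$. Clauses may have fewer than three literals.

\section{Control-flow Composition from Libraries}

We use the model of \cite{LNV14}. A \emph{composer} over $\L$ is a tuple $C=\tuple{D,\L,\mathcal M,c_0,\Delta,\lambda}$. Here $\mathcal M$ is a finite set of states, $c_0$ is the initial state, $\Delta:\mathcal M\times D\to\mathcal M$, and $\lambda:\mathcal M\to\L$. The \emph{composition} $\T_C$ contains one copy of $\lambda(c)$ for each $c\in\mathcal M$, and starts in the copy for $c_0$. From the exit state $q_e$ of the copy for $c$, it passes to the start state of the copy for $\Delta(c,e)$.

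\begin{definition}
A composer $C$ \emph{satisfies} a specification if, under every strategy of the environment, the output of $\T_C$ meets the specification with probability $1$. The library \emph{realizes} the specification if some composer satisfies it. The \emph{realizability problem} is to decide whether this is so, and the \emph{synthesis problem} is to construct such a composer.
\end{definition}

For a component $M$ and a DPW $A$, the system $M\otimes A$ has vertices $\vin_s$, $(q,s)$ and $\vout_{e,s}$, where $q\in Q$, $s\in Q_A$ and $e\in D$. With $s'=\delta_A(s,L(q))$, its moves are
\begin{align*}
&\bigl(\vin_s,\ 0,\ \{(q_0,s)\}\bigr),\\
&\bigl((q,s),\ \alpha(s),\ \{(q',s'):\delta(q,\sigma)(q')>0\}\bigr) &&\text{for } q\notin F \text{ and } \sigma\in\Sigma_I,\\
&\bigl((q,s),\ \alpha(s),\ \{\vout_{e,s'}\}\bigr) &&\text{for } q=q_e.
\end{align*}
The system $C\otimes A$ consists of a copy of $\lambda(c)\otimes A$ for each $c\in\mathcal M$. We write $\tuple{c,s}$ for the vertex $\vin_s$ of this copy and call it an \emph{entry}. The vertex $\vout_{e,s'}$ of this copy is identified with the entry $\tuple{\Delta(c,e),s'}$. Reachability in $C\otimes A$ is from $\tuple{c_0,s_0}$. By Fact~\ref{fact:ec}, $C$ satisfies $A$ iff $C\otimes A$ has no reachable bad end component.

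\section{Synthesis for DPW Specifications}

A bad end component may extend over arbitrarily many components. We replace its absence by two simpler conditions. One concerns a single component, and the other does not refer to the library at all. In this section $h=\lceil k/2\rceil$, so all priorities lie in $\{0,\dots,2h\}$.

We start with a version of parity progress measures \cite{Jur00} for almost-sure satisfaction. It mirrors the reduction from stochastic to ordinary parity games in \cite{CJH03}. For $x,y\in\N^h$, we write $x\le_j y$ and $x<_j y$ for the lexicographic comparison of $(x_h,\dots,x_j)$ with $(y_h,\dots,y_j)$. In particular, $x\le_{h+1}y$ always holds.

\begin{definition}
A \emph{ranking} of a system maps each vertex $v$ to a vector $r(v)\in\N^h$. A move $(v,p,S)$ is \emph{progressive} if there is a \emph{witness} $j$, with $p\le 2j\le 2h$, such that
\begin{enumerate}
\item $r(w)\le_{j+1}r(v)$ for all $w\in S$, and
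\item if $p<2j$, then $r(w)<_j r(v)$ for some $w\in S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rank}
A system with priorities at most $2h$ has no bad end component iff it has a ranking in which every move is progressive.
\end{lemma}

\begin{proof}
\emph{If.} Suppose that $E$ is an end component of priority $2i-1$. We show, for $j=h,\dots,i$ in turn, that the coordinate $r_j$ is constant on $E$. Let $B$ be the set of vertices of $E$ at which $r_j$ is least. Take a move of $E$ with source in $B$ and witness $j'$. If $j'\ge j$, then condition~2 applies. This is impossible, because the coordinates above $j$ are constant and $r_j$ is least at the source. So $j'<j$, and by condition~1 all targets lie in $B$. As $E$ is strongly connected, $B$ contains all its vertices.

A move of $E$ with priority $2i-1$ has a witness $j'\ge i$, and it must satisfy condition~2. This contradicts the constancy of $r_h,\dots,r_i$.

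\emph{Only if.} We use induction on $h$. For $h=0$ every move has witness $0$. Let $h\ge1$. Moves of priority $2h$ have witness $h$ in every ranking, so we discard them.

Partition the vertices into blocks $B_1,B_2,\dots$ as follows. Given $B_1,\dots,B_{t-1}$, consider the remaining vertices and the moves whose source and targets all remain. Let $B_t$ be a bottom component of their graph, and set $r_h=t$ on $B_t$.

A move with source in $B_t$ and a target in an earlier block has witness $h$. All other moves with source in $B_t$ have all their targets in $B_t$. If there are any, they form an end component. It is not bad, so their priorities are at most $2h-2$. The induction hypothesis gives coordinates $r_{h-1},\dots,r_1$ on $B_t$ that make these moves progressive. They remain so when the constant coordinate $r_h$ is added.
\end{proof}

A \emph{matrix} is a function $a:Q_A\times Q_A\to\{0,\dots,2h\}$. We summarize a component $M$ by a tuple $\ba=(a_e)_{e\in D}$ of matrices. Informally, $a_e(s,s')$ is the priority charged for a passage through $M$ that takes $A$ from $s$ to $s'$ and ends at exit $e$. To test a summary, we send every passage back to its beginning with the opposite priority. Put
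\[
\overline{0}=0,\qquad \overline{2j-1}=2j,\qquad \overline{2j}=2j-1\qquad(j\ge1).
\]
Let $M[s,\ba]$ be the system $M\otimes A$ together with the \emph{return moves}
\[
\bigl(\vout_{e,s'},\ \overline{a_e(s,s')},\ \{\vin_s\}\bigr)\qquad(e\in D,\ s'\in Q_A).
\]
The pair $(M,\ba)$ is \emph{safe at $s$} if no bad end component of $M[s,\ba]$ is reachable from $\vin_s$. A sequence $a^0a^1\cdots$ of matrices is \emph{even} if $\limsup_i a^i(u_i,u_{i+1})$ is even for every $u_0u_1\cdots\in Q_A^\omega$.

\begin{definition}
A \emph{certificate} for a composer $C$ assigns a tuple $\ba_c=(a_{c,e})_{e\in D}$ to every state $c$, such that:
\begin{enumerate}
\item[(C1)] $(\lambda(c),\ba_c)$ is safe at $s$ whenever the entry $\tuple{c,s}$ is reachable;
\item[(C2)] along every infinite path of $C$ from $c_0$, the matrices $a_{c,e}$ of the transitions form an even sequence.
\end{enumerate}
\end{definition}

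\begin{lemma}\label{lem:sound}
A composer that has a certificate satisfies $A$.
\end{lemma}

\begin{proof}
Suppose that $C\otimes A$ has a reachable end component $E$ of odd priority $p$. If $E$ contains no entry, then it lies within one copy, and is reached inside that copy from a reachable entry. This contradicts (C1). So $E$ contains entries.

For an entry $w=\tuple{c,s}$ of $E$, let $E_w$ be the set of moves of $E$ that can be taken, starting from $w$ and using only moves of $E$, before the next arrival at an entry. We regard $E_w$ as a set of moves of $\lambda(c)\otimes A$, and denote its highest priority by $p_w$. Every move of $E$ lies in some $E_w$, so $p=\max_w p_w$.

Define a labeled multigraph $H$ on the entries of $E$. Whenever $\vout_{e,s'}$ is a target of $E_w$, it has an edge from $w$ to $\tuple{\Delta(c,e),s'}$ with label $a_{c,e}(s,s')$. Since $E$ is strongly connected, so is $H$. For the same reason, every vertex of $E_w$ has a path in $E_w$ to some vertex $\vout_{e,s'}$. Hence $E_w$, together with the return moves from these vertices, is an end component of $\lambda(c)[s,\ba_c]$ containing $\vin_s$. By (C1),
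\begin{equation}\label{eq:even}
\max\bigl(\{p_w\}\cup\{\overline{z}: z \text{ labels an edge leaving } w\}\bigr)\quad\text{is even for every } w.
\end{equation}

Any cycle of $H$ can be reached in $C$ and then repeated forever. By (C2) its highest label is even. Every edge lies on a cycle, so the highest label $m$ in $H$ is even. There are two cases.

If $m<p$, then $\overline z\le m<p$ for every label $z$. An entry with $p_w=p$ violates \eqref{eq:even}.

If $m>p$, delete the edges labeled $m$ and let $B$ be a bottom component of the remaining graph. No edge with source in $B$ has label $m-1$, for it would lie on a cycle with highest label $m-1$. Some edge with source in $B$ has label $m$. Otherwise no edge of $H$ would leave $B$, so $B$ would be all of $H$ and the label $m$ would not occur. At the source of such an edge, the maximum in \eqref{eq:even} is $\overline m=m-1$, which is odd.
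\end{proof}

For the converse, few matrices are needed. For $x,y\in\N^h$, let $\cmp(x,y)=0$ if $x=y$. Otherwise let $j$ be the highest coordinate in which they differ, and put
\[
\cmp(x,y)=\begin{cases}2j-1&\text{if } y_j<x_j,\\ 2j&\text{if } y_j>x_j.\end{cases}
\]
Let $\Gamma$ be the set of matrices of the form $a(s,s')=\cmp(f(s),f'(s'))$, where $f,f':Q_A\to\N^h$.

\begin{lemma}\label{lem:count}
The set $\Gamma$ has $n^{O(n)}$ elements and can be listed in time $n^{O(n)}$.
\end{lemma}

\begin{proof}
Sort the $2n$ vectors $f(s)$ and $f'(s')$ by $\le_1$. For each two neighbors, record the highest coordinate in which they differ, or $0$ if they are equal. For any two of the vectors, the corresponding number is the maximum of the numbers recorded between them. So the order and the recorded numbers determine the matrix. There are $(2n)!\,(h+1)^{2n-1}$ choices of these data, and each arises from some $f$ and $f'$.
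\end{proof}

\begin{lemma}\label{lem:complete}
A composer that satisfies $A$ has a certificate with all matrices in $\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rank} to the reachable part of $C\otimes A$. Extend the resulting ranking $r$ by zero to the other vertices, and set
\[
a_{c,e}(s,s')=\cmp\bigl(r\tuple{c,s},\ r\tuple{\Delta(c,e),s'}\bigr).
\]

For (C1), let $\tuple{c,s}$ be reachable. Rank the vertices of $\lambda(c)[s,\ba_c]$ as in the copy for $c$, so that $\vout_{e,s'}$ has rank $r\tuple{\Delta(c,e),s'}$. The moves of $\lambda(c)\otimes A$ that are reachable from $\vin_s$ are progressive. A return move leads from some rank $y$ to the rank $x=r\tuple{c,s}$, with priority $\overline{\cmp(x,y)}$. If $x=y$, it has witness $0$. Otherwise let $j$ be the highest coordinate in which $x$ and $y$ differ, so that $x\le_{j+1}y$. Either the priority is $2j$, or it is $2j-1$ and $x<_jy$. In both cases $j$ is a witness. Lemma~\ref{lem:rank} now gives safety at $s$.

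If (C2) failed, there would be vectors $x^0,x^1,\ldots\in\N^h$ with $\limsup_i\cmp(x^i,x^{i+1})=2j-1$ for some $j$. From some point on, coordinate $j$ would never increase and would decrease infinitely often. This is impossible.
\end{proof}

It remains to search for a composer and a certificate together.

\begin{theorem}\label{thm:upper}
The DPW realizability and synthesis problems can be solved in time $n^{O(n(k+d))}\cdot\|\L\|^{O(1)}$. If $\L$ realizes $A$, the algorithm returns a composer with $n^{O(nk)}$ states.
\end{theorem}

\begin{proof}
The sequences in $\Gamma^\omega$ that are not even are accepted by a nondeterministic B\"uchi automaton with $O(nk)$ states. It guesses $u_0u_1\cdots$, an odd $p$, and a point after which the values $a^i(u_i,u_{i+1})$ are at most $p$ and infinitely often equal to $p$. By Fact~\ref{fact:det} and complementation, the even sequences are accepted by a DPW $\B$ with $n^{O(nk)}$ states and $O(nk)$ priorities. Let $t_0$ be its initial state.

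Consider the following parity game. A position is a pair $(U,t)$, where $U\subseteq Q_A$ and $t$ is a state of $\B$. It has the priority of $t$. The play starts at $(\{s_0\},t_0)$. At $(U,t)$, Player~0 chooses a pair $(M,\ba)\in\L\times\Gamma^D$ that is safe at every $s\in U$, and loses if there is none. Player~1 then chooses $e\in D$. The next position is $(U_e,\delta_\B(t,a_e))$, where
\[
U_e=\{s': \vout_{e,s'} \text{ is reachable in } M\otimes A \text{ from } \vin_s \text{ for some } s\in U\}.
\]

Suppose that $C$ satisfies $A$, and take the certificate of Lemma~\ref{lem:complete}. Player~0 runs $C$ on the exits chosen by Player~1, and plays $(\lambda(c),\ba_c)$ when $C$ is in state $c$. By induction, $\tuple{c,s}$ is reachable for all $s$ in the current set $U$. So her moves are legal by (C1), and she wins by (C2).

Conversely, a positional winning strategy of Player~0 defines a composer. Its states are the positions reachable under the strategy. A position $c$ at which she plays $(M,\ba)$ has $\lambda(c)=M$, and its transitions are those of the game. Put $\ba_c=\ba$. By induction, if the entry $\tuple{(U,t),s}$ is reachable, then $s\in U$. This gives (C1), and (C2) holds because the strategy wins. By Lemma~\ref{lem:sound} the composer satisfies $A$. It has at most $2^n\cdot n^{O(nk)}=n^{O(nk)}$ states.

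By Lemma~\ref{lem:count}, Player~0 has at most $|\L|\cdot n^{O(nd)}$ candidate moves at each position. Each is tested in polynomial time by Fact~\ref{fact:ec}. The game therefore has $|\L|\cdot n^{O(n(k+d))}$ vertices and $O(nk)$ priorities, and Fact~\ref{fact:parity} gives the time bound.
\end{proof}

\section{Lower Bounds for DPW Specifications}

We first introduce a convenient format for instances. We then treat the number of priorities and the width in turn.

\subsection{Libraries of Tables}

The state of the automaton can serve as a register that the components read and write, but that the composer cannot see.

\begin{definition}
A \emph{table library} has a finite set $X$ of \emph{values}, a finite set of \emph{modes} with one initial mode, a set $D$ of exits, and a finite nonempty set of \emph{tables}. A table has a mode, a successor mode for each exit, and a nonempty set of \emph{options} for each value. An option is a pair $(p,S)$ with $2\le p\le k$ and $\emptyset\ne S\subseteq D\times X$.
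\end{definition}

A composer over tables runs as follows. The environment picks an initial value. In each step it picks an option $(p,S)$ of the current table for the current value. The priority $p$ is emitted, and a pair $(e,x')$ is drawn uniformly from $S$. The composer reads $e$, and the value becomes $x'$.

The composer \emph{respects the modes} if $\lambda(c_0)$ has the initial mode and, for every $c$ reachable in its transition graph and every $e$, the mode of $\lambda(\Delta(c,e))$ is the successor mode of $\lambda(c)$ for $e$. It \emph{wins} if it respects the modes and, against every environment, the highest priority emitted infinitely often is even with probability~$1$.

\begin{lemma}\label{lem:tables}
For $3\le k<n$ there is a DPW $A_{n,k}$, with $n$ states and priorities in $\{2,\dots,k\}$, with the following property. Let a table library have at most $2^\mu$ modes, where $|X|+2\mu+k+2\le n$. Then its tables can be turned in polynomial time into components with the same exits, so that a composer wins iff it satisfies $A_{n,k}$. If all sets $S$ are singletons, the components are deterministic.
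\end{lemma}

\begin{proof}
We first eliminate the modes. Name them by strings of $\mu$ bits, and add the values $\mathsf{start}$, $\mathsf{fail}$ and $(i,z)\in[\mu]\times\{0,1\}$. Fix an exit $e_0$, and let \emph{failure} be the option $(3,\{(e_0,\mathsf{fail})\})$. A table with mode $v$ and successor modes $v^e$ is extended as follows.
\begin{itemize}
\item For $\mathsf{fail}$, the only option is failure.
\item For $(i,z)$ with $z=v_i$, the options are $(2,\{(e,(i,v^e_i))\})$ for $e\in D$. If $z\ne v_i$, the only option is failure.
\item For $\mathsf{start}$, if $v$ is the initial mode, the options are those of all $x\in X$ and all $(i,v_i)$. Otherwise the only option is failure.
\end{itemize}
The initial value is now $\mathsf{start}$. If the composer violates the modes, the environment forces failure by tracking a bit that is wrong at a first violation. If the composer respects them, failure never occurs, and the values $(i,z)$ emit only priority~$2$.

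There are at most $n-k$ values, so we take them from a fixed set $X'$ of that size. The automaton $A_{n,k}$ reads elements of $X'$, priorities $2,\dots,k$, and a blank. Its states are the elements of $X'$, states $\mathsf{run}_2,\dots,\mathsf{run}_k$, and a sink. It starts in $\mathsf{start}$. The state $\mathsf{run}_p$ has priority $p$, and all other states have priority $2$. A state $x\in X'$ stays in place on the blank, and goes to $\mathsf{run}_2$ on the letter $x$. A state $\mathsf{run}_p$ goes to $\mathsf{run}_{p'}$ on a priority $p'$, and to $x'$ on a value $x'$. All other transitions lead to the sink.

The component for a table starts by outputting a blank. Its input then selects a value $x$ and an option $(p,S)$ for $x$, with surplus input letters duplicating some selection. It outputs $x$ and then $p$, draws $(e,x')\in S$, outputs $x'$, and enters exit $e$, whose output is blank. If $x$ is not the current state of $A_{n,k}$, the run enters the sink and accepts. Otherwise the component simulates one step of the table.
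\end{proof}

\subsection{The Number of Priorities}

Let $n$ be large and $3\le k\le n$. In this subsection
\[
m=\lfloor n/4\rfloor,\qquad g=\bigl\lfloor(\min(k,n/2)-1)/2\bigr\rfloor,\qquad Z=[m]\times[g].
\]
Note that $g\ge1$ and $g=\Omega(k)$. We call $j$ the \emph{level} of $(i,j)$. We order $Z$ as $m$ disjoint chains, putting $(i,j)\sqsubseteq(i,j')$ when $j\le j'$.

A \emph{request game} has finitely many modes, one of them initial. In each mode the composer picks one of the available \emph{actions}. An action has two successor modes, between which the environment chooses. It may also carry an \emph{exchange} $(x,y)$ of distinct elements of $Z$, which \emph{grants} $x$ and \emph{requests} $y$. The composer wins a play if, for each $y$ requested infinitely often, some $x\sqsupseteq y$ is granted infinitely often. This is a Streett objective.

\begin{lemma}\label{lem:request}
For large $n$, a request game with $n^{O(1)}$ modes and actions can be turned in polynomial time into a library of width $2$, with one deterministic component per action. A composer satisfies $A_{n,2g+1}$ iff it is a winning strategy in the game.
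\end{lemma}

\begin{proof}
Use the values $[m]\cup\{\mathsf{idle},\mathsf{done}\}$ and one table per action. All options have a single outcome, and the environment may always choose either exit. The value $\mathsf{idle}$ may be kept or changed to any $i\in[m]$, with priority $2$. The value $\mathsf{done}$ is kept, with priority $2$. If the action grants $(i,g)$, the value $i$ becomes $\mathsf{done}$, with priority $2$. Otherwise $i$ is kept, and the priority is the largest of the following: $2$; the number $2j+2$ if $(i,j)$ is granted; and the number $2j+1$ if $(i,j)$ is requested.

Fix a sequence of exits. The environment can make the highest recurring priority odd iff, in some chain, a level requested infinitely often exceeds all levels granted infinitely often. (In that case it stays idle until the top of this chain is no longer granted.) This is the negation of the composer's objective. Priorities are at most $2g+1\le n/2$, and we can take $\mu=O(\log n)$. So Lemma~\ref{lem:tables} applies.
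\end{proof}

The next proof carries the factorial memory bound for Streett games \cite{DJW97,Hor05} over to chains.

\begin{theorem}\label{thm:size}
For all large $n$ and all $3\le k\le n$, there are a DPW with $n$ states and priorities at most $k$, and a library of width $2$ that realizes it, such that every satisfying composer has $n^{\Omega(nk)}$ states. The library is deterministic and has size $n^{O(1)}$.
\end{theorem}

\begin{proof}
The modes of the request game form a binary tree. Its root is the initial mode, and its leaves are the two-element subsets of $Z$. At an inner node there is one action, without exchange, and the environment picks a child. At a leaf $\{x,y\}$ the composer answers with the exchange $(x,y)$ or $(y,x)$, and the play returns to the root. The composer wins by alternating its two answers at each leaf.

Take any winning composer, and consider its reachable states whose mode is the root. At such a state, a pair $\{x,y\}$ determines an answer and a next such state, where we use exit $0$ after the answer. For $Y\subseteq Z$, call a nonempty set of these states \emph{$Y$-closed} if the transitions for pairs within $Y$ do not leave it. Let $\mathit{ext}(Y)$ be the number of linear extensions of $(Y,\sqsubseteq)$. We show by induction that a $Y$-closed set $B$ has at least $\mathit{ext}(Y)$ elements. This is clear for $|Y|\le1$.

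Let $y$ be maximal in $Y$. Consider the transitions in $B$ for pairs within $Y$ whose answer does not grant $y$, and let $B_y$ be a bottom component of their graph. Then $B_y$ is $(Y\setminus\{y\})$-closed. None of these transitions within $B_y$ requests $y$. Otherwise the environment could repeat a cycle that requests $y$ and grants nothing $\sqsupseteq y$. Hence, at every state of $B_y$, the answer to each pair $\{y,z\}\subseteq Y$ grants $y$.

An answer grants only one element, so $B_y\cap B_z=\emptyset$ for distinct maximal $y$ and $z$. Therefore
\[
|B|\ \ge\sum_{y \text{ maximal in } Y}\mathit{ext}(Y\setminus\{y\})=\mathit{ext}(Y).
\]
Finally, listing $Z$ level by level shows that $\mathit{ext}(Z)\ge(m!)^g=n^{\Omega(nk)}$.
\end{proof}

For the running time we use the reduction of Casares et al.\ \cite{CPPST24} from ordering constraints to Rabin games, on all levels of $Z$ at once.

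\begin{lemma}\label{lem:hardk}
There is $\gamma>0$ such that the following holds for all large $n$ and all $3\le k\le n$. A 3-CNF formula with at most $\gamma nk\log n$ clauses can be turned in time $n^{O(1)}$ into a library of width $2$ that realizes $A_{n,2g+1}$ iff the formula is unsatisfiable.
\end{lemma}

\begin{proof}
Let $\ell$ be largest with $2^{\ell+1}+1\le m$. On each level of $Z$, name $2^\ell+1$ elements $z_0,\dots,z_{2^\ell}$, and call $2^\ell$ other elements \emph{pointers}. Since $g\ell2^\ell=\Omega(nk\log n)$, for small $\gamma$ we can distribute the variables among the pointers, at most $\ell$ to each. A number $0\le u<2^\ell$ then encodes an assignment to the variables of a pointer.

We write \emph{constraints}, which are disjunctions of literals $x<y$ with $x,y\in Z$. A pointer $\pi$ is always compared with the elements $z_u$ of its own level. For each $\pi$, take the constraints $z_0<\pi$ and $\pi<z_{2^\ell}$. For each clause, and each choice of numbers $u_\pi$ for its at most three pointers that falsifies it, take the constraint
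\[
\bigvee_\pi\ \bigl(\pi<z_{u_\pi}\ \vee\ z_{u_\pi+1}<\pi\bigr).
\]
There are $n^{O(1)}$ constraints.

A satisfying assignment gives a linear extension of $\sqsubseteq$ that meets all constraints. We list $Z$ level by level, order the $z_u$ by index, and put each pointer between $z_u$ and $z_{u+1}$ for its number $u$. Conversely, in any linear order that meets the constraints, each pointer has some $u$ with $z_u<\pi<z_{u+1}$. These numbers satisfy the formula.

In the request game, the composer picks a constraint. The environment picks one of its literals $x<y$, through a binary tree of modes. The exchange $(x,y)$ is performed, and the game repeats.

Suppose that a linear extension $\prec$ meets all constraints, and let the environment always pick a true literal. Let $y$ be the $\prec$-largest element requested infinitely often. Every $x$ granted infinitely often has $x\prec y$, so the composer loses.

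Suppose that there is no such extension. A positional strategy of the environment selects one literal from each constraint. These literals and the order $\sqsubset$ must contain a directed cycle, which uses at least one literal. The composer plays the constraints of this cycle repeatedly. Each requested element is $\sqsubseteq$ the element granted by the next literal on the cycle, so the composer wins this play. By Fact~\ref{fact:streett} it has a finite-memory winning strategy. Lemma~\ref{lem:request} completes the proof.
\end{proof}

\subsection{The Width}

We now make the composer commit to $\Theta(n\log n)$ bits for each exit, and use a random choice of exit to test clauses that involve several exits. The register has only $O(n)$ values, so it cannot even name one of these bits. We therefore store the bits in permutations, and read them from initial segments. The encoding is in the spirit of write-once memory codes \cite{RS82}.

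In this subsection $b$ is the largest odd integer with $b\le\sqrt n/2$, and
\[
m=\lfloor b/4\rfloor,\qquad \ell=\lfloor\log b\rfloor.
\]
For $P\subseteq\Z_b$, let $\word(P)$ consist of the last $\ell$ binary digits of $(\sum_{i\in P}i)\bmod b$. A \emph{schedule} is a bijection $y:\Z_b\to\{0,\dots,b-1\}$. Put $P_t(y)=\{i:y(i)<t\}$, a set of size $t$. The schedule \emph{encodes} the words $\word(P_{2j}(y))$, $j\in[m]$.

\begin{lemma}\label{lem:wom}
Every sequence of $m$ words from $\{0,1\}^\ell$ is encoded by some schedule.
\end{lemma}

\begin{proof}
Suppose that $P=P_{2j-2}$ has been chosen. It suffices to find distinct $i,i'\notin P$ with a prescribed sum in $\Z_b$. There are $b$ ordered pairs with this sum. At most $2|P|$ of them meet $P$, and exactly one has $i=i'$, since $b$ is odd. As $2|P|+1\le4m-3<b$, a suitable pair remains. After $m$ steps, order the unused elements arbitrarily.
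\end{proof}

\begin{lemma}\label{lem:hardd}
There is $\gamma>0$ such that the following holds for all large $n$ and all $d\ge2$. A 3-CNF formula with at most $\gamma nd\log n$ clauses can be turned in time $2^{O(\sqrt n\log n)}d^{O(1)}$ into a library of width $d$ that realizes $A_{n,3}$ iff the formula is satisfiable.
\end{lemma}

\begin{proof}
Replace the occurrences of each variable by fresh variables, joined in a cycle of implications. This increases the size linearly, and each variable now occurs at most three times. Let $R=bd$. For small $\gamma$, the number $N$ of clauses is at most $Rm\ell/20$.

\medskip\noindent\emph{Placing the formula in an array.}
The array has $R$ rows and $m$ columns, and each cell holds $\ell$ bits. Distribute the clauses evenly among the columns. Then assign the variables to rows, one at a time. Each occurrence takes a fresh bit in the row of its variable and the column of its clause.

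We check that this is possible. Call a cell \emph{crowded} if it has fewer than three free bits. For $\ell\ge6$, a crowded cell has at least $\ell/2$ used bits. A column receives at most $3\lceil N/m\rceil$ occurrences, so it has at most $6\lceil N/m\rceil/\ell$ crowded cells. A variable meets at most three columns. Thus at most $18\lceil N/m\rceil/\ell$ rows are unavailable to it, and this is less than $R$ for large $n$.

The \emph{type} of a row is the partition of its $m\ell$ bit positions that groups the occurrences of each variable, with unused positions as singletons. A content of the row is \emph{consistent} if it is constant on each class. The formula is satisfiable iff the array can be filled so that all rows are consistent and every clause is satisfied by the bits of its own occurrences.

There are at most $\tau=(m\ell)^{m\ell}$ types. Sort the rows by type, and give $b$ consecutive rows to each exit. Rows are now named by pairs $(e,\beta)\in D\times[b]$. The \emph{profile} of $e$ is the sequence of the types of its rows. At most $\tau$ profiles are constant sequences, and by the sorting fewer than $\tau$ exits have a nonconstant profile. So at most $2\tau$ profiles occur, however large $d$ is.

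\medskip\noindent\emph{The tables.}
The values are the \emph{times} $0,\dots,b-1$ and the \emph{pointers} $(\beta,i)\in[b]\times\Z_b$. The modes are the initial mode $\mathsf{test}$ and the pairs $(\theta,\beta)$, where $\theta$ is a profile that occurs and $\beta\in[b]$. Fix an exit $e_0$.

There is one table of mode $\mathsf{test}$. Its successor mode for $e$ is $(\theta,1)$, where $\theta$ is the profile of $e$. For a pointer, its only option is $(2,\{(e_0,0)\})$. For a time $t$, it has the following options.
\begin{enumerate}
\item[(a)] For each $e\in D$, the option $(2,\{(e,t)\})$.
\item[(b)] If $t>0$, for each $e\in D$, the option $(3,\{(e,t-1)\})$.
\item[(c)] If $t=2j$ with $j\in[m]$, take any clause of column $j$, and let $W$ be the set of the at most three rows that it uses. Take any sets $P^{e,\beta}\subseteq\Z_b$ of size $t$, for $(e,\beta)\in W$, whose words falsify the clause when put in these rows of column $j$. For each such choice there is an option $(3,S)$ with
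\[
S=\{(e,(\beta,i)) : (e,\beta)\in W,\ i\notin P^{e,\beta}\}.
\]
This set is nonempty because $t<b$.
\end{enumerate}

In mode $(\theta,\beta)$ there is a \emph{reveal table} for each schedule $y$ that encodes a content consistent with the $\beta$th type of $\theta$. It changes each pointer $(\beta,i)$ to the time $y(i)$ and keeps all other values. It always uses priority $2$ and exit $e_0$. All its successor modes are $(\theta,\beta+1)$, or $\mathsf{test}$ if $\beta=b$.

The number of modes is at most $1+2\tau b=2^{O(b\log^2b)}$, which is at most $2^{b^2}$ for large $n$. Also $(b^2+b)+2b^2+5\le n$, so Lemma~\ref{lem:tables} applies with $k=3$. There are at most $db\cdot b!$ reveal tables and at most $N2^{3b}$ options of kind (c). This gives the time bound.

\medskip\noindent\emph{If the formula is satisfiable.}
Fill the array accordingly. By Lemma~\ref{lem:wom}, encode each row $(e,\beta)$ by a schedule $y_{e,\beta}$. The composer runs the test table. On exit $e$ it runs the reveal tables for $y_{e,1},\dots,y_{e,b}$, and then starts again. From the second test on, the value at each test is a time.

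Consider an option of kind (c) at time $t$. The sets $P_t(y_{e,\beta})$ satisfy the clause, so $P_t(y_{e,\beta})\ne P^{e,\beta}$ for some row in $W$. Both sets have size $t$. Hence some $i\notin P^{e,\beta}$ has $y_{e,\beta}(i)<t$.

Thus every option of priority $3$ leads with positive probability to a smaller time at the next test. In an end component, take the least time that occurs at a test. At this time the end component can use only options of kind (a), and these keep the time. So it uses no other options at tests, and its priority is $2$. By Fact~\ref{fact:ec} the composer wins.

\medskip\noindent\emph{If the formula is unsatisfiable.}
Take a composer that respects the modes. A state $c$ of mode $\mathsf{test}$ and an exit $e$ determine the next $b$ reveal tables and the next test state. This defines a graph on the test states, in which the environment can move freely using options of kind (a).

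Fix a state $c$ in a bottom component reachable from $c_0$. Let $y_{e,\beta}$ be the schedules that follow $c$. They encode an array with consistent rows, so some clause is false, say in column $j$. Put $t=2j$.

The environment starts with the time $t$ and moves to $c$. There it plays the option of kind (c) for this clause and the sets $P^{e,\beta}=P_t(y_{e,\beta})$. Priority $3$ is emitted. Whatever pair is drawn, the time at the next test is at least $t$, and the composer is still in the bottom component. Using options (b) and (a), the environment returns to the time $t$ and the state $c$, and repeats. Priority $3$ is emitted infinitely often with certainty, so the composer does not win.
\end{proof}

\begin{theorem}\label{thm:np}
For every fixed DPW, the realizability problem is in NP. For some fixed DPW with priorities $2$ and $3$, it is NP-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to guess a composer with a constant number of states. It is checked in polynomial time by Fact~\ref{fact:ec}. For hardness, use Lemma~\ref{lem:hardd} with a fixed large $n$ and with $d$ linear in the number of clauses.
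\end{proof}

Lemmas~\ref{lem:hardk} and~\ref{lem:hardd} cover all relative sizes of $n$, $k$ and $d$. To state their consequence, call a function $f$ \emph{regular} if it is nondecreasing, computable in time $n^{O(1)}$, and satisfies $f(2n)=O(f(n))$.

\begin{theorem}\label{thm:eth}
Assume ETH. Let $k(n)$ and $d(n)$ be regular, with $3\le k(n)\le n$ and $d(n)\ge2$ for large $n$. Then there is $\varepsilon>0$ such that realizability, for DPWs with $n$ states and priorities at most $k(n)$ and libraries of width $d(n)$, cannot be decided in time
\[
n^{\varepsilon n(k(n)+d(n))}\cdot\|\L\|^{O(1)}.
\]
\end{theorem}

\begin{proof}
Let $\gamma$ be valid for both lemmas. Given a formula with a large number $N$ of clauses, take the least power of two $n$ with
\[
N\le\gamma\, n\max(k(n),d(n))\log n.
\]
By regularity, $n(k(n)+d(n))\log n=O(N)$. If $k(n)\ge d(n)$, apply Lemma~\ref{lem:hardk} and add unreachable exits. Otherwise apply Lemma~\ref{lem:hardd}. In both cases the time of the reduction and the size of the library are $2^{o(N)}$. An algorithm as in the statement would therefore decide satisfiability in time $2^{O(\varepsilon N)+o(N)}$. For small $\varepsilon$ this contradicts ETH.
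\end{proof}

\section{Synthesis for LTL Specifications}

Now let the specification be an LTL formula over the output letters. In the lower bound, the composer prints computations of an alternating machine with a doubly exponential tape, and the environment points to pairs of cells that it claims are inconsistent. The addresses of these cells are too long for the formula to compare. The formula therefore compares a single address bit, chosen at random after the claim is made. Repeating the computation forever makes this spot check reliable.

The use of marks to compare numbered positions goes back to \cite{VS85}, and the use of chance as a player to \cite{CY95}. A third exponential also arises in branching-time synthesis with reactive environments \cite{KMTV00}.

\begin{theorem}\label{thm:ltl}
The LTL realizability problem for libraries of probabilistic components is 3EXPTIME-complete. Hardness holds for width $2$.
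\end{theorem}

\begin{proof}
A formula $\varphi$ has an equivalent B\"uchi automaton with $2^{O(|\varphi|)}$ states \cite{VW94}. Fact~\ref{fact:det} and Theorem~\ref{thm:upper} give the upper bound, which also follows from \cite{CDV15}.

\medskip\noindent\emph{The machine.}
A language in 3EXPTIME is decided by an alternating machine that uses $K=2^{2^m}$ tape cells on input $w$, where $m$ is polynomial in $|w|$ \cite{CKS81}. We may assume that all computations halt, that the initial state is existential, and that each nonhalting configuration has two successors, numbered $0$ and $1$ and possibly equal. We modify the machine to keep a copy of $w$ and, after accepting, to return deterministically to its initial configuration.

A configuration is a word of $K$ symbols, with the state attached to the scanned symbol. A \emph{tile} is a window of three symbols together with a bit $\beta$. The symbol at position $x$ of the $\beta$-successor is a function $\mathit{next}$ of the tile formed by $\beta$ and the symbols at $x-1$, $x$ and $x+1$.

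\medskip\noindent\emph{The library.}
A \emph{letter} is a tile or one of $v_0,v_1,0,1$. There is one component for each letter. It outputs its letter, and reads from the environment an exit $e\in\{0,1\}$ and a \emph{mark} from $\{\mathsf{none},*,\triangleleft,\triangleright\}$. It then tosses a fair coin and outputs the mark and the coin. Finally it enters exit $e$ and outputs $e$. The three steps use disjoint output symbols.

We treat these three outputs as one \emph{position}. A formula over positions translates into a formula over outputs with linear growth. The sequence of letters depends only on the composer and the sequence of exits.

A \emph{digit} is a letter $v_0$ or $v_1$, giving its value, followed by $m$ binary letters, giving its index. A \emph{cell} is a tile followed by $2^m$ digits with indices $0,\dots,2^m-1$ in order. Their values spell the \emph{address} of the cell, most significant bit first. A new \emph{row} begins at each cell with address $0$.

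\medskip\noindent\emph{The formula.}
We take $\varphi=\varphi_1\wedge\varphi_2\wedge\varphi_3$. The formula $\varphi_1$ states the following.
\begin{enumerate}
\item The letters form a sequence of cells, and the first has address $0$.
\item Within a row, consecutive windows overlap consistently, the symbols beyond the two ends are blank, and all tiles have the same bit $\beta$. We say that the row \emph{spells} its sequence of middle symbols.
\item No rejecting state occurs, and infinitely many rows spell the initial configuration on $w$, padded with blanks.
\item If a row other than the first contains a universal state, then its bit $\beta$ is the exit taken just before the row.
\end{enumerate}
These conditions have formulas of polynomial size. Consecutive indices are $O(m)$ positions apart. An address is $0$ iff no $v_1$ occurs before the next tile. The next tile and the end of the row are found with the until operator.

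The formula $\varphi_2$ applies when the mark $*$ occurs exactly once, on the first letter of a digit outside the first cell. It compares this digit with the digit $u$ of the same index in the preceding cell. It states that their values differ iff all digits after $u$ in the cell of $u$ have value $1$. Equality of indices is expressed at $u$ by
\[
\bigwedge_{i=1}^m\bigl(\mathsf X^i1\leftrightarrow\mathsf F(*\wedge\mathsf X^i1)\bigr).
\]
A sequence of cells satisfies $\varphi_2$ under all placements of marks iff its addresses count modulo $K$.

A \emph{claim} is a pair of cells $x,y$ with the following properties. The tile of $x$ is marked $\triangleleft$, the tile of $y$ is marked $\triangleright$, and neither mark occurs between them. The cell $y$ lies in the row after that of $x$. The middle symbol of $y$ differs from $\mathit{next}$ of the tile of $x$.

The \emph{challenge} of a claim is the index spelled by the $m$ coins that follow the first tile after $y$. The claim is \emph{refuted} if the digits of $x$ and $y$ with this index have different values.

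Both notions have formulas of polynomial size, evaluated at the tile of $x$. The only point to check is how to recognize the challenged digits. Write $\mathsf N_\theta\psi$ for $\mathsf X(\neg\theta\mathbin{\mathsf U}(\theta\wedge\psi))$. A digit of $y$, respectively of $x$, is challenged iff it satisfies
\[
\bigwedge_{i=1}^m\bigl(\mathsf X^i1\leftrightarrow\mathsf N_{\mathit{tile}}\mathsf X^i\mathit{coin}\bigr),
\qquad\text{respectively}\qquad
\bigwedge_{i=1}^m\bigl(\mathsf X^i1\leftrightarrow\mathsf N_{\triangleright}\mathsf N_{\mathit{tile}}\mathsf X^i\mathit{coin}\bigr).
\]
The formula $\varphi_3$ states that if there are infinitely many claims, then infinitely many claims are refuted.

\medskip\noindent\emph{If the machine accepts $w$.}
The composer stores the current configuration and prints it with correct addresses. It makes existential choices by a positional accepting strategy, and takes universal choices from the exits. This needs finitely many states, and $\varphi_1\wedge\varphi_2$ always holds.

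Every row is the correct successor of the previous one, so the two cells of a claim have different addresses. A claim is complete before its challenge is tossed, and the challenge is tossed before the next claim is complete. Hence, conditioned on the past, each claim is refuted with probability at least $2^{-m}$. For any $i$, the probability that claims number $i+1,\dots,i+t$ all exist and are unrefuted is at most $(1-2^{-m})^t$. So $\varphi_3$ holds with probability $1$.

\medskip\noindent\emph{If the machine rejects $w$.}
Suppose that a composer satisfies $\varphi$. The formulas $\varphi_1$ and $\varphi_2$ do not mention coins, so they hold for every sequence of exits and marks. Thus addresses are always correct, and each row has $K$ cells.

We construct one sequence of exits. Use exit $0$ until a row spells the initial configuration. Then follow a winning strategy of the universal player. That is, at the end of each row, compute its correct successor, and if this is universal, take the exit that the strategy prescribes for it. If all the following rows were correct successors, a rejecting state would appear. So some cell $y$ disagrees with $\mathit{next}$ of the cell $x$ that has the same address in the preceding row. Wait for a later initial row, and repeat.

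This yields a fixed sequence of exits with infinitely many nonoverlapping pairs $x,y$. The letters do not depend on marks or coins, so the environment can play these exits and mark exactly these pairs. It makes infinitely many claims, and none can be refuted. Thus $\varphi_3$ fails with probability $1$, a contradiction.
\end{proof}

\section{Discussion and Future Work}

The number of components and the number of their internal states affect the time for synthesis only polynomially, and they do not enter the bound on the size of the composer. For $k\ge3$, the smallest composer has $n^{\Theta(nk)}$ states in the worst case, and deterministic components already attain this bound. The running time has the further factor $n^{O(nd)}$, whose exponent is optimal under ETH. Some hypothesis is needed for the dependence on $d$, since the problem is in NP for each fixed specification. For LTL, randomness in the components raises the complexity from 2EXPTIME to 3EXPTIME.

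Our lower bounds start with the priorities $\{2,3\}$, that is, with co-B\"uchi specifications. They do not cover deterministic B\"uchi specifications, and we have not determined the constants in the exponents. We have also considered only deterministic composers. Probabilistic composers are more expressive for DPW specifications \cite{NV12}, and it would be interesting to know whether they avoid the exponential dependence on the width.

\begin{thebibliography}{99}

\bibitem{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. AMS} 138, 1969.

\bibitem{CJKLS22} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li and F.~Stephan. Deciding parity games in quasi-polynomial time. \emph{SIAM J. Comput.} 51(2), 2022.

\bibitem{CPPST24} A.~Casares, M.~Pilipczuk, M.~Pilipczuk, U.~S. Souza and K.~S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. In \emph{SOSA}, 2024. arXiv:2310.20433.

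\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28(1), 1981.

\bibitem{CDNV14} K.~Chatterjee, L.~Doyen, S.~Nain and M.~Y. Vardi. The complexity of partial-observation stochastic parity games with finite-memory strategies. In \emph{FoSSaCS}, 2014. arXiv:1401.3289.

\bibitem{CDV15} K.~Chatterjee, L.~Doyen and M.~Y. Vardi. The complexity of synthesis from probabilistic components. In \emph{ICALP}, 2015. arXiv:1502.04844.

\bibitem{CJH03} K.~Chatterjee, M.~Jurdzi\'nski and T.~A. Henzinger. Simple stochastic parity games. In \emph{CSL}, 2003.

\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{J. ACM} 42(4), 1995.

\bibitem{dA97} L.~de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.

\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.

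\bibitem{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29(1), 1999.

\bibitem{Hor05} F.~Horn. Streett games on finite graphs. In \emph{Games in Design and Verification}, 2005.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.

\bibitem{Jur00} M.~Jurdzi\'nski. Small progress measures for solving parity games. In \emph{STACS}, 2000.

\bibitem{JL17} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for solving parity games. In \emph{LICS}, 2017. arXiv:1702.05051.

\bibitem{KMTV00} O.~Kupferman, P.~Madhusudan, P.~S. Thiagarajan and M.~Y. Vardi. Open systems in reactive environments: control and synthesis. In \emph{CONCUR}, 2000.

\bibitem{LNV14} Y.~Lustig, S.~Nain and M.~Y. Vardi. Synthesis from probabilistic components. \emph{Logical Methods in Computer Science} 10(2:17), 2014.

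\bibitem{LV09} Y.~Lustig and M.~Y. Vardi. Synthesis from component libraries. In \emph{FoSSaCS}, 2009.

\bibitem{NV12} S.~Nain and M.~Y. Vardi. Synthesizing probabilistic composers. In \emph{FoSSaCS}, 2012.

\bibitem{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science} 3(3:5), 2007.

\bibitem{RS82} R.~L. Rivest and A.~Shamir. How to reuse a ``write-once'' memory. \emph{Information and Control} 55, 1982.

\bibitem{VS85} M.~Y. Vardi and L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.

\bibitem{VW94} M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Information and Computation} 115(1), 1994.

\bibitem{Wal01} I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Information and Computation} 164(2), 2001.

\end{thebibliography}

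\end{document}
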